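\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\Sspace}{\mathbb{S}}
\newcommand{\All}{\widehat{\omega}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{The Baues Problem for Two-dimensional Hypertriangulations of Level Two\footnote{{\bf MSC classes:} 52C20, 52C40, 05E45.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the homotopy type of the poset of proper level-$2$ hypersimplicial subdivisions of $n$ generic points in the plane.
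  These are the subdivisions induced by a generic planar projection of the second hypersimplex.
  The poset deformation retracts onto the boundary of the fiber polytope, an $(n-4)$-sphere, so the generalized Baues problem has a positive answer at levels $2$ and $n-2$.
  Besides recovering the flip-connectivity of level-$2$ hypertriangulations, this yields generators for all cycles of flips.
\end{abstract}

\section{Introduction}
\label{sec:1}

The triangulations of a convex polygon are the vertices of the associahedron, whose edges are the flips and whose other faces are the coarser subdivisions \cite{Lee89}.
This one polytope explains why flips connect all triangulations, which relations hold among the flips, which relations hold among these relations, and so on.
For points in other positions, the secondary polytope \cite{GKZ94} does the same for the coherent triangulations, and it is a topological question whether the incoherent ones change the picture.
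Edelman and Reiner \cite{EdRe98} showed that for generic points in the plane they do not: the proper subdivisions of $n$ such points form a poset homotopy equivalent to the $(n-4)$-sphere.

\medskip
The question makes sense for every projection of a polytope.
The coherent subdivisions induced by the projection are the faces of its fiber polytope \cite{BiSt92}, and the \emph{generalized Baues problem} of Billera, Kapranov, and Sturmfels \cite{BKS94} asks whether the poset of all proper induced subdivisions has the homotopy type of the boundary of that polytope.
Its strong form asks whether the inclusion of the coherent subdivisions is a homotopy equivalence; see the survey \cite{Rei99}.
The answer is positive for projections to a line \cite{BKS94}, but Rambau and Ziegler \cite{RaZi96} found a projection to the plane for which it is negative, and there are counterexamples for simplices \cite{San06} and cubes \cite{Liu20} in higher dimensions.
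Hence, even in the plane, a positive answer has to use the structure of the projected polytope.

\medskip
This paper is about the hypersimplex $\Delta_n^{(k)}$, whose vertices are the $0/1$-vectors with $n$ coordinates and $k$ ones.
A set $A$ of $n$ points in the plane defines a projection that maps these vertices to the sums of $k$ points of $A$.
The induced subdivisions are the \emph{level-$k$ hypersimplicial subdivisions} of $A$, and the finest ones are the \emph{level-$k$ hypertriangulations}.
If $A$ is in convex position, the latter are dual to plabic graphs \cite{Gal18,Pos18}.
For this case, Postnikov \cite[Problem 10.3]{Pos18} posed the Baues problem, Balitskiy and Wellman \cite{BaWe20} described the cycles of flips, and Olarte and Santos \cite{OlSa22} gave a positive answer at all levels.
For arbitrary generic sets, Edelsbrunner, Garber, Ghafari, Heiss, and Saghafian \cite{EGGHS26} introduced four types of flips and proved that they connect the level-$2$ hypertriangulations.
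They left the Baues problem open for every $k$ between $2$ and $n-2$.
We solve it at both ends of this range.

\begin{maintheorem}
  Let $A \subseteq \Rspace^2$ be a generic set of $n \geq 4$ points, and let $k = 2$ or $k = n-2$.
  Then the poset of proper level-$k$ hypersimplicial subdivisions of $A$ deformation retracts onto the subposet of coherent ones.
  In particular, it is homotopy equivalent to $\Sspace^{n-4}$.
\end{maintheorem}

The theorem of \cite{EGGHS26} corresponds to the connectedness of this poset.
Simple connectedness gives the next statement: all closed sequences of level-$2$ flips are generated by pairs of independent flips and by sequences that take place in a single cell spanned by five points.
We also show, for every level, that the four types of flips are precisely the flips defined by the poset, which is another question raised in \cite{EGGHS26}.

\medskip
The proof maps level $2$ to level $1$ and shows that this map has contractible fibers.
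On hypertriangulations, the map is the inverse aging function of \cite{EGGHS26}, which goes back to Galashin \cite{Gal18}, and comparing consecutive levels is the strategy that Olarte and Santos \cite{OlSa22} use in convex position.
In our setting the fibers consist of subdivisions of non-convex regions with optional interior points.
We identify them by a computation with boundary chains, and we contract them by adapting an argument of Devadoss, Shah, Shao, and Winston \cite{DSSW12} for polygons; see also \cite{BrEh10}.
The method does not reach the levels between $3$ and $n-3$, and we prove neither flip-connectivity nor the Baues property there.

\medskip
Section~\ref{sec:2} defines the subdivisions, characterizes them by their boundaries, and lists the topological tools.
Section~\ref{sec:3} studies subdivisions of polygonal regions and derives a short proof of the theorem of Edelman and Reiner.
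Section~\ref{sec:4} proves the main result, and Section~\ref{sec:5} draws the consequences for flips.
Section~\ref{sec:6} discusses the limits of the approach.

\section{Hypersimplicial Subdivisions}
\label{sec:2}

Throughout, $A \subseteq \Rspace^2$ is a set of $n \geq 3$ points that is \emph{generic}, meaning that no three of them lie on a line.
We use the points themselves as indices.

\subsection{Cells and Subdivisions}
\label{sec:2.1}

Write $e_I \in \Rspace^A$ for the indicator vector of $I \subseteq A$.
For $1 \leq k \leq n-1$, let $\Delta_A^{(k)}$ be the convex hull of the $e_I$ with $|I| = k$, and let $\pi \colon \Rspace^A \to \Rspace^2$ be the linear map that sends $e_I$ to the sum of the points in $I$.
The faces of $\Delta_A^{(k)}$ of positive dimension are
$$
  [X,Y] = \conv \{ e_I \mid X \subseteq I \subseteq X \cup Y,\ |I| = k \},
$$
in which $X, Y \subseteq A$ are disjoint and $|X| < k < |X| + |Y|$.
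Such a face is a translate of $\Delta_Y^{(k - |X|)}$ and has dimension $|Y|-1$.
We call it a \emph{cell} if $|Y| \geq 3$, in which case its image under $\pi$ is a convex polygon.

\medskip
A non-zero linear function on the plane is maximized over this polygon by choosing the $k - |X|$ points of $Y$ with the largest values, and by genericity at most two points of $Y$ have the same value.
Hence, the part of the cell that projects to a corner of the polygon is a single vertex, and the part that projects to a side is a single edge.
We refer to this vertex or edge as the \emph{label} of the corner or side.
This applies in particular to the cell $[\emptyset, A] = \Delta_A^{(k)}$, whose image we call the \emph{whole polygon}.

\begin{definition}
  \label{def:subdivision}
  A \emph{level-$k$ (hypersimplicial) subdivision} of $A$ is a set of cells whose polygons cover the whole polygon, such that any two of them are disjoint or meet in a common corner or side that has the same label in both.
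  We write $S \leq S'$ and say that $S$ \emph{refines} $S'$ if every cell of $S$ is a face of a cell of $S'$.
\end{definition}

For generic $A$, these are the $\pi$-induced subdivisions of \cite{BiSt92,OlSa22}.
We write $\All_k(A)$ for their poset.
Its maximum is the \emph{trivial} subdivision, $\{[\emptyset,A]\}$, and removing it leaves the poset $\omega_k(A)$ of \emph{proper} subdivisions.
The \emph{hypertriangulations} are the subdivisions in which every cell has $|Y| = 3$.
At level $1$, we abbreviate $[\emptyset,Y]$ to $Y$; note that $Y$ may contain points that are not corners of $\conv Y$.

\medskip
Since the sides of a cell are edges of the hypersimplex, they are present in every subdivision of that cell.
The cells of a subdivision $S$ can therefore be refined independently of each other:
\begin{equation}
  \label{eq:product}
  \{ S' \in \All_k(A) \mid S' \leq S \} \;\cong\; \prod_{[X,Y] \in S} \All_{k-|X|}(Y) .
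\end{equation}

A subdivision is \emph{coherent} if there is a linear function $h$ on $\Rspace^A$ such that its cells correspond to the lower facets of the image of $\Delta_A^{(k)}$ under $(\pi,h)$.
Billera and Sturmfels \cite{BiSt92} proved that the coherent subdivisions form the poset of non-empty faces of an $(n-3)$-dimensional polytope, the \emph{fiber polytope}.
Its open normal cones are the classes of functions that induce the same subdivision, taken modulo the functions that are constant on the fibers of $\pi$ in $\Delta_A^{(k)}$.
We write $\omega_k^{\rm coh}(A)$ for the poset of proper coherent subdivisions, which is thus an $(n-4)$-sphere.
Finally, replacing $I$ by $A \setminus I$ gives an isomorphism between $\omega_k(A)$ and $\omega_{n-k}(A)$ that preserves coherence.

\subsection{Boundary Chains}
\label{sec:2.2}

A \emph{chain} at level $k$ is an integer combination of directed edges of $\Delta_A^{(k)}$, in which reversing an edge changes its sign.
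The \emph{boundary} of a cell $C$, denoted $\partial C$, is the sum of the labels of its sides, directed counterclockwise around its polygon.

\begin{lemma}
  \label{lem:criterion}
  A set $S$ of cells is a level-$k$ subdivision of $A$ if and only if $\sum_{C \in S} \partial C = \partial [\emptyset,A]$.
\end{lemma}
\begin{proof}
  In a subdivision, each side of a cell is either a side of the whole polygon, or it is shared by a second cell that traverses it in the opposite direction.
  This gives the equation.

  \medskip
  Conversely, assume the equation.
  Projecting it to the plane and comparing winding numbers, we see that the polygons of the cells have disjoint interiors and that their union is the whole polygon.
  In particular, no directed edge occurs in the boundaries of two cells.
  Hence, every side of a cell that is not a side of the whole polygon is shared, together with its label, by a second cell.

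  \medskip
  Let $x$ be a corner of a cell.
  Turning around $x$ in both directions, we pass from cell to cell across shared sides until we return or reach the boundary of the whole polygon.
  The cells we meet have $x$ as a corner with one and the same label.
  They cover a neighborhood of $x$ in the whole polygon, so no other cell contains $x$.
  Now two convex polygons with disjoint interiors meet, if at all, in a point or a segment whose endpoints are corners of at least one of them.
  By what we just showed, these are corners of both, with equal labels.
\end{proof}

At level $1$, we write $ab$ for the edge directed from $a$ to $b$.
By genericity, two different segments with endpoints in $A$ share at most one point, so the coefficient of $ab$ in a cycle is the jump of the winding number across this segment.
A cycle at level $1$ is therefore determined by its winding numbers.

\subsection{Topological Tools}
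\label{sec:2.3}

All posets are finite, and topological terms refer to their order complexes.
A contractible poset is non-empty, and the empty poset is the sphere $\Sspace^{-1}$.
Posets with a maximum are contractible, and so are products of contractible posets.
We use the following three standard facts; see \cite{Bjo95,Qui78}.
\begin{itemize}
  \item[(F)] \emph{Fiber lemma.}
    An order-preserving map $f \colon P \to Q$ is a homotopy equivalence if $f^{-1}(Q_{\leq q})$ is contractible for every $q \in Q$, and also if $f^{-1}(Q_{\geq q})$ is contractible for every $q \in Q$.
  \item[(N)] \emph{Nerve lemma.}
    If $P$ is the union of a non-empty family of order ideals, and the intersection of every non-empty subfamily is contractible, then $P$ is contractible.
  \item[(J)] \emph{Join formula.}
    If $P_1, \ldots, P_m$ have maxima, then their product without its maximum is homeomorphic to the join of the $P_i$ without their maxima.
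\end{itemize}
The fiber lemma has the following well-known consequence, which is due to Babson \cite{Bab93}.

\begin{lemma}
  \label{lem:babson}
  Let $f \colon P \to Q$ be order-preserving.
  Suppose that $f^{-1}(q)$ is contractible for every $q \in Q$, and that $f^{-1}(q) \cap P_{\leq p}$ is contractible whenever $f(p) \geq q$.
  Then $f$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
  By the second assumption and (F), the inclusion of $f^{-1}(q)$ in $f^{-1}(Q_{\geq q})$ is a homotopy equivalence.
  By the first assumption, $f^{-1}(Q_{\geq q})$ is therefore contractible, and we apply (F) once more.
\end{proof}

\section{Subdivisions of Polygonal Regions}
\label{sec:3}

This section is about level $1$.
Its first lemma is the source of all contractibility statements in this paper.

\subsection{Contractibility}
\label{sec:3.1}

Let $B \subseteq \Rspace^2$ be finite and generic.
A set of segments with endpoints in $B$ is \emph{non-crossing} if any two are disjoint or meet only in a common endpoint.
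Every such set extends to a triangulation that uses all points of $B$.
A \emph{region} of $B$ is the union $R$ of some triangles of such a triangulation, and $\partial R$ is the sum of their boundaries.
A region may be disconnected or empty.

\medskip
A \emph{subdivision} of $R$ is a set of subsets $Y \subseteq B$, each with at least three points, whose convex hulls have disjoint interiors and union $R$.
Comparing winding numbers, this is equivalent to $\sum_Y \partial Y = \partial R$.
By genericity, a corner of one of the polygons is a corner of every polygon that contains it.
For a non-crossing set $G$ of segments in $R$, we write $\All(R,G)$ for the poset of subdivisions of $R$ in which every segment of $G$ is a side of a cell, and we abbreviate $\All(R) = \All(R,\emptyset)$.
Since sides persist under refinement, $\All(R,G)$ is an order ideal of $\All(R)$.

\medskip
For polygons without interior points, the next lemma and its proof by a cover at a reflex vertex are due to Devadoss, Shah, Shao, and Winston \cite{DSSW12}.

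\begin{lemma}
  \label{lem:region}
  For every region $R$ of $B$ and every non-crossing set $G$ of segments in $R$, the poset $\All(R,G)$ is contractible.
\end{lemma}
\begin{proof}
  The boundary edges of $R$ are sides in every subdivision and cross no segment in $R$, so we may assume that they belong to $G$.
  Extending $G$ to a triangulation of $B$ shows that $\All(R,G)$ is non-empty.
  We use downward induction on $|G|$.
  The segments of $G$ with a common endpoint divide a neighborhood of this point into sectors, and we call a sector \emph{reflex} if it lies in $R$ and its angle exceeds $180^\circ$.
  This includes the full angle at an endpoint of only one segment.

  \medskip
  Suppose first that there is no reflex sector, as is the case if $G$ is maximal.
  Consider a connected component of what remains of $R$ after removing $G$.
  A shortest path between two of its points can bend only at a reflex sector, so the component is a convex polygon.
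  For each component, take the set of all points of $B$ in its closure.
  These sets form a subdivision in $\All(R,G)$.
  The interior of every cell of any other member avoids $G$, so this subdivision is the maximum of $\All(R,G)$.

  \medskip
  Suppose next that there is a reflex sector, and let $p$ be its apex.
  Let $E$ be the set of segments in $R$ that connect $p$ to another point of $B$, start into the interior of this sector, and cross no segment of $G$.
  Every subdivision in $\All(R,G)$ fills the sector with corners of convex polygons, so it has a side in $E$.
  Hence, $E \neq \emptyset$ and
  $$
    \All(R,G) = \bigcup\nolimits_{e \in E} \All(R, G \cup \{e\}) .
  $$
  The segments in $E$ have the common endpoint $p$, so $G \cup E$ is non-crossing.
  For every non-empty $E' \subseteq E$, the corresponding ideals intersect in $\All(R, G \cup E')$, which is contractible by induction.
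  The claim follows from (N).
\end{proof}

\subsection{Level-1 Subdivisions}
\label{sec:3.2}

The next statement is the theorem of Edelman and Reiner \cite{EdRe98}.
We include a proof because Lemma~\ref{lem:region} makes it short.

\begin{proposition}
  \label{prop:level1}
  For every generic set $A \subseteq \Rspace^2$ of $n \geq 3$ points, $\omega_1(A)$ is homotopy equivalent to $\Sspace^{n-4}$.
\end{proposition}
\begin{proof}
  We use induction on $n$.
  If $A$ is in convex position, then $\omega_1(A)$ is the boundary of the $(n-3)$-dimensional associahedron \cite{Lee89}.
  Otherwise, let $s \in A$ lie in the interior of $\conv A$.
  In a proper subdivision, $s$ is either \emph{absent} from all cells, or \emph{hidden} in the interior of a cell to which it belongs, or a \emph{corner}.
  Let $P_a$, $P_h$, $P_c$ be the three corresponding subposets of $\omega_1(A)$.
  Then $P_a \cong \All_1(A \setminus \{s\})$ has a maximum, and $P_h \cong \omega_1(A \setminus \{s\})$ is homotopy equivalent to $\Sspace^{n-5}$ by induction.
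  Furthermore, $P_c$ is the union of the ideals $\All(\conv A, \{e\})$, over all segments $e$ that connect $s$ to another point of $A$.
  These segments are non-crossing, so $P_c$ is contractible by Lemma~\ref{lem:region} and (N).

  \medskip
  Let $S \in P_h$.
  Among the refinements of $S$ in $P_a$ there is a maximum, obtained by deleting $s$ from its cell.
  By \eqref{eq:product}, the refinements of $S$ in $P_c$ form a product in which one factor is the poset $P_c$ for the cell that hides $s$, while all others have maxima.
  Both sets of refinements are thus contractible, and (F) implies that $P_a \cup P_h$ and $P_c \cup P_h$ are contractible.
  These two subposets are closed under coarsening, so their order complexes cover that of $\omega_1(A)$, and they intersect in $P_h$.
  It follows that $\omega_1(A)$ is homotopy equivalent to the suspension of $P_h$.
\end{proof}

\section{Level-2 Subdivisions}
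\label{sec:4}

At level $2$ there are two kinds of cells.
Extending the convention for triangles in \cite{EGGHS26}, we call the cells $[\emptyset,Y]$ \emph{black} and the cells $[\{i\},Y]$ \emph{white}.
We show that the black cells of a subdivision encode a level-$1$ subdivision, and that the white cells can then be chosen freely within certain regions.

\subsection{Inverse Aging}
\label{sec:4.1}

Every directed edge at level $2$ goes from $e_{\{i,a\}}$ to $e_{\{i,b\}}$, for unique and distinct points $i, a, b \in A$.
We denote it $i \cdot ab$ and extend this notation linearly, so every chain at level $2$ can be written uniquely as $\sum_{i} i \cdot c_i$, in which $c_i$ is a level-$1$ chain on $A \setminus \{i\}$.
For a white cell, we have
\begin{equation}
  \label{eq:white}
  \partial [\{i\},Y] = i \cdot \partial Y .
\end{equation}

To describe the boundary of a black cell, let $i$ be a corner of $\conv Y$, with predecessor $i^-$ and successor $i^+$ in counterclockwise order.
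Let $\gamma_i(Y)$ be the path from $i^-$ to $i^+$ along the sides of $\conv (Y \setminus \{i\})$ that face $i$.
If $|Y| = 3$, this is the single edge $i^- i^+$.
We set $\gamma_i(Y) = 0$ if $i$ is not a corner of $\conv Y$.
A linear function selects a side of the polygon of $[\emptyset,Y]$ exactly if its second and third largest values on $Y$ are equal.
If $i$ has the largest value and $a,b$ are tied, this says that $ab$ is a side of $\conv (Y \setminus \{i\})$ that faces $i$.
The two sides have the same outer normal, hence the same counterclockwise direction, and therefore
\begin{equation}
  \label{eq:black}
  \partial [\emptyset,Y] = \sum\nolimits_{i \in A} i \cdot \gamma_i(Y) .
\end{equation}
For a set $T$ of subsets of $A$, each with at least three points, we define
$$
  \rho_i(T) = \gamma_i(A) - \sum\nolimits_{Y \in T} \gamma_i(Y) .
$$
For hypertriangulations, the second assertion of the following lemma is proved by a different argument in \cite[Section 4.2]{EGGHS26}.

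\begin{lemma}
  \label{lem:inverse}
  Let $S$ consist of the black cells $[\emptyset,Y]$ with $Y \in T$ and, for each $i \in A$, of the white cells $[\{i\},Y]$ with $Y \in T_i$.
  Then $S$ is a level-$2$ subdivision of $A$ if and only if
  \begin{equation}
    \label{eq:rho}
    \sum\nolimits_{Y \in T_i} \partial Y = \rho_i(T) \quad \text{for every } i \in A .
  \end{equation}
  In this case, $T$ is a level-$1$ subdivision of $A$.
\end{lemma}
\begin{proof}
  For the first assertion, substitute \eqref{eq:white} and \eqref{eq:black} into the equation of Lemma~\ref{lem:criterion} and collect the terms with the same prefix $i$.

  \medskip
  For the second assertion, consider the homomorphism from level-$2$ chains to level-$1$ chains defined by
  $$
    D (i \cdot ab) = ib - ia .
  $$
  If $c$ is a path from $a$ to $b$, then the sum telescopes and $D(i \cdot c) = ib - ia$.
  Hence, $D$ vanishes on the boundary of every white cell.
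  For a black cell, we sum over the corners of $\conv Y$ and get
  $$
    D ( \partial [\emptyset,Y] ) = \sum\nolimits_i ( i i^+ - i i^- ) = \sum\nolimits_i ( i i^+ + i^- i ) = 2 \, \partial Y .
  $$
  Applying $D$ to the equation $\sum_{C \in S} \partial C = \partial [\emptyset,A]$ thus gives $2 \sum_{Y \in T} \partial Y = 2 \, \partial A$.
  By Lemma~\ref{lem:criterion} at level $1$, $T$ is a subdivision.
\end{proof}

We write $\phi_A(S) = T$, or $\phi(S) = T$ if $A$ is understood.
The labels of the vertices of a black cell have no point in common, so a black cell is a face only of black cells.
Hence, $\phi \colon \All_2(A) \to \All_1(A)$ is order-preserving.
Since $\phi(S)$ is trivial exactly if $S$ is trivial, $\phi$ restricts to a map $\omega_2(A) \to \omega_1(A)$.

\subsection{White Regions}
\label{sec:4.2}

We now show that the equations \eqref{eq:rho} always have solutions, and that these form a contractible poset.

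\begin{lemma}
  \label{lem:white}
  Let $T$ be a level-$1$ subdivision of $A$ and let $i \in A$.
  Then there is a region $R_i(T)$ of $A \setminus \{i\}$ with $\partial R_i(T) = \rho_i(T)$.
\end{lemma}
\begin{proof}
  For $Y \in T \cup \{A\}$, set $K(Y) = \conv Y \setminus \conv (Y \setminus \{i\})$.
  This set is empty unless $i$ is a corner of $\conv Y$, in which case it is bounded by the counterclockwise cycle $i^- i + i i^+ - \gamma_i(Y)$.
  The terms $i^- i + i i^+$ are the part of $\partial Y$ that is incident to $i$.
  Because $\sum_{Y \in T} \partial Y = \partial A$, these terms cancel when we add the cycles for all $Y \in T$ and subtract the cycle for $A$.
  What remains is $\rho_i(T)$.
  Hence, $\rho_i(T)$ is a cycle, and its winding number at almost every point is given by the function
  $$
    \sum\nolimits_{Y \in T} \mathbf{1}_{K(Y)} - \mathbf{1}_{K(A)} .
  $$
  The sets $K(Y)$ with $Y \in T$ have disjoint interiors.
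  They also cover $K(A)$: a point of $K(A)$ lies in $\conv Y$ for some $Y \in T$, and it does not lie in $\conv (Y \setminus \{i\}) \subseteq \conv (A \setminus \{i\})$.
  The winding number is therefore $0$ or $1$.

  \medskip
  The paths $\gamma_i(Y)$ with $Y \in T$ do not cross each other, since they lie in convex polygons with disjoint interiors.
  They do not cross $\gamma_i(A)$ either, since they lie in $\conv (A \setminus \{i\})$ and $\gamma_i(A)$ lies in the boundary of this set.
  We can thus extend the edges of $\rho_i(T)$ to a triangulation of $A \setminus \{i\}$.
  Let $R_i(T)$ be the union of the triangles on which the winding number is $1$.
  Then $\partial R_i(T)$ and $\rho_i(T)$ have the same winding numbers, so they are equal.
\end{proof}

\begin{example}
  Let $A$ consist of a triangle $abc$ and a point $s$ inside it.
  If $T$ is the subdivision into three triangles, then $R_s(T)$ is the triangle $abc$, and the other three regions are empty.
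  If $T = \{\{a,b,c\}\}$, then $R_s(T)$ is empty, and $R_a(T)$, $R_b(T)$, $R_c(T)$ are the triangles $bcs$, $cas$, $abs$.
  These are the two level-$2$ hypertriangulations of $A$, one with three black triangles around a white one, and the other with three white triangles around a black one.
\end{example}

\begin{lemma}
  \label{lem:fiber}
  For every $T \in \All_1(A)$, we have $\phi^{-1}(T) \cong \prod_{i \in A} \All(R_i(T))$.
  In particular, $\phi^{-1}(T)$ is contractible.
\end{lemma}
\begin{proof}
  By Lemmas~\ref{lem:inverse} and \ref{lem:white}, the elements of $\phi^{-1}(T)$ are obtained by choosing, for each $i$, an arbitrary subdivision $T_i$ of $R_i(T)$.
  It remains to compare the orders.
  Let $S, S' \in \phi^{-1}(T)$.
  They have the same black cells, so a white cell of $S$ is not a face of a black cell of $S'$.
  Furthermore, $[\{i\},Y]$ is a face of $[\{i'\},Y']$ if and only if $i = i'$ and $Y \subseteq Y'$.
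  Hence, $S \leq S'$ if and only if $T_i \leq T_i'$ for every $i$.
  Each factor is contractible by Lemma~\ref{lem:region}.
\end{proof}

\subsection{Homotopy Type}
\label{sec:4.3}

\begin{proposition}
  \label{prop:equivalence}
  For every generic set $A \subseteq \Rspace^2$ of $n \geq 4$ points, the map $\phi \colon \omega_2(A) \to \omega_1(A)$ is a homotopy equivalence.
  Hence, $\omega_2(A)$ is homotopy equivalent to $\Sspace^{n-4}$.
\end{proposition}
\begin{proof}
  We verify the two assumptions of Lemma~\ref{lem:babson}.
  The first is Lemma~\ref{lem:fiber}.
  For the second, let $S' \in \omega_2(A)$ and $T \leq \phi(S')$.
  By \eqref{eq:product} at level $1$, the subdivision $T$ is the union of subdivisions $T|_Y \in \All_1(Y)$, one for each $Y \in \phi(S')$.

  \medskip
  By \eqref{eq:product} at level $2$, a refinement $S$ of $S'$ is an independent choice of a subdivision for each cell of $S'$.
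  The faces of a white cell are white, so these cells contribute nothing to $\phi(S)$.
  A black cell $[\emptyset,Y]$ contributes the image under $\phi_Y$ of its subdivision.
  Therefore,
  $$
    \{ S \leq S' \mid \phi(S) = T \} \;\cong\; \prod_{[\{i\},Y] \in S'} \All_1(Y) \;\times \prod_{[\emptyset,Y] \in S'} \phi_Y^{-1} ( T|_Y ) .
  $$
  The factors of the first kind have maxima.
  Those of the second kind are contractible by Lemma~\ref{lem:fiber}, applied to the generic set $Y$.
  This proves the first statement, and the second follows from Proposition~\ref{prop:level1}.
\end{proof}

\subsection{Coherent Subdivisions}
\label{sec:4.4}

To get the strong form of the Baues property, we look at the cell above a fixed point, in the spirit of the local description of induced subdivisions by Rambau and Ziegler \cite{RaZi96}.

\begin{lemma}
  \label{lem:retract}
  For $n \geq 4$ and every $k$, there is an order-preserving map from $\omega_k(A)$ to the face poset of an $(n-4)$-sphere whose restriction to $\omega_k^{\rm coh}(A)$ is a homotopy equivalence.
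\end{lemma}
\begin{proof}
  Fix a point $x$ in the interior of the whole polygon that lies in the image of no edge of $\Delta_A^{(k)}$, and set $F = \Delta_A^{(k)} \cap \pi^{-1}(x)$.
  This polytope meets the relative interior of $\Delta_A^{(k)}$.
  It therefore has dimension $n-3$, and the proper faces of $\Delta_A^{(k)}$ intersect it in proper faces.
  For $S \in \omega_k(A)$, let $C$ be the unique cell of $S$ whose polygon contains $x$, and define $\epsilon(S) = C \cap F$.
  This is an order-preserving map to the poset of non-empty proper faces of $F$.

  \medskip
  If $S$ is the coherent subdivision induced by $h$, then $\epsilon(S)$ is the face of $F$ on which $h$ is minimal.
  Hence, the normal fan of the fiber polytope refines that of $F$, and the open cone of $S$ lies in the open cone of $\epsilon(S)$.
  For a non-empty proper face $F'$ of $F$, the proper coherent subdivisions with $\epsilon(S) \supseteq F'$ thus correspond to the non-zero cones that subdivide the closed normal cone of $F'$.
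  This cone is pointed, so they form the cells of a ball.
  The claim follows from (F).
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $A \subseteq \Rspace^2$ be a generic set of $n \geq 4$ points, and let $k = 2$ or $k = n-2$.
  Then the poset of proper level-$k$ hypersimplicial subdivisions of $A$ deformation retracts onto the subposet of coherent ones.
  In particular, it is homotopy equivalent to $\Sspace^{n-4}$.
\end{theorem}
\begin{proof}
  By complementation, it suffices to consider $k = 2$.
  By Proposition~\ref{prop:equivalence}, the inclusion $\omega_2^{\rm coh}(A) \to \omega_2(A)$ is a map between two homotopy $(n-4)$-spheres.
  By Lemma~\ref{lem:retract}, its composition with a map to a third such sphere has degree $\pm 1$.
  So the inclusion has degree $\pm 1$ and is a homotopy equivalence.
  A subcomplex whose inclusion is a homotopy equivalence is a deformation retract.
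\end{proof}

\section{Flips and Their Relations}
\label{sec:5}

This section translates the topology into statements about flips.
The \emph{excess} of a subdivision is $\ex(S) = \sum_{[X,Y] \in S} (|Y| - 3)$, so the hypertriangulations are the subdivisions of excess $0$.

\subsection{Baues Flips}
\label{sec:5.1}

A cell with $|Y| = 4$ is a tetrahedron or an octahedron.
Its proper subdivisions consist of facets, and two facets that share an edge and project to opposite sides of it are both upper or both lower facets.
There are thus exactly two proper subdivisions, the upper and the lower boundary.
The four types of flips in \cite[Section 3]{EGGHS26} are the exchanges between these two: Types I and II for a tetrahedron, and Types III and IV for an octahedron, with $Y$ in convex and non-convex position, respectively.

\medskip
The poset offers its own notion.
A \emph{Baues flip} is a subdivision that is not a hypertriangulation, while all its strict refinements are.
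It is asked in \cite{EGGHS26} whether the two notions agree.

\begin{proposition}
  \label{prop:flips}
  At every level, the Baues flips of a generic set $A \subseteq \Rspace^2$ are the subdivisions of excess $1$.
  Each has exactly two strict refinements, and they differ by a flip of Type I, II, III, or IV.
\end{proposition}
\begin{proof}
  If a subdivision has two cells with $|Y| \geq 4$, then we can refine one of them and keep the other, by \eqref{eq:product}.
  If it has a cell with $|Y| \geq 5$, then the fiber polytope of this cell has dimension at least $2$, and its edges give proper subdivisions of the cell that are not hypertriangulations.
  In neither case is the subdivision a Baues flip.
  A Baues flip therefore has one cell with $|Y| = 4$ and otherwise only triangles.
  Conversely, the strict refinements of such a subdivision are given by the two proper subdivisions of this cell.
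\end{proof}

\subsection{Cycles of Flips}
\label{sec:5.2}

The following consequence of Theorem~\ref{thm:main} says that, up to homotopy, each level-$2$ subdivision behaves like a face of a polytope whose dimension is its excess.

\begin{corollary}
  \label{cor:cells}
  For every $S \in \All_2(A)$, the poset of strict refinements of $S$ is homotopy equivalent to $\Sspace^{\ex(S)-1}$.
  Consequently, $\sum_{S \in \All_2(A)} (-1)^{\ex(S)} = 1$.
\end{corollary}
\begin{proof}
  By \eqref{eq:product} and (J), this poset is the join of the posets $\omega_1(Y)$ for the white cells and $\omega_2(Y)$ for the black cells of $S$.
  Each of them is homotopy equivalent to $\Sspace^{|Y|-4}$, which gives the first statement.
  Now build $\All_2(A)$ by adding one element at a time, each after its strict refinements.
  Adding $S$ attaches a cone over a homotopy $(\ex(S)-1)$-sphere and changes the Euler characteristic by $(-1)^{\ex(S)}$.
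  The final poset has a maximum, so its Euler characteristic is $1$.
\end{proof}

A subdivision of excess $2$ has either two cells with $|Y| = 4$ or one cell with $|Y| = 5$, and all its other cells are triangles.
We call a cycle in the flip graph \emph{elementary} if all its flips refine a common subdivision of excess $2$.
In the first case, this is the $4$-cycle formed by two independent flips, and in the second case the cycle takes place within a cell spanned by five points.
The next result extends the theorem of \cite{EGGHS26} by one dimension.
For points in convex position, see \cite{BaWe20}.

\begin{corollary}
  \label{cor:cycles}
  For every generic set $A \subseteq \Rspace^2$, the flip graph of the level-$2$ hypertriangulations is connected, and it becomes simply connected when a disk is attached to each elementary cycle.
\end{corollary}
\begin{proof}
  For $S \in \All_2(A)$, let $\Gamma(S)$ be the $2$-complex whose vertices and edges are the hypertriangulations and Baues flips that refine $S$, with a disk for each cycle whose flips refine a common $S' \leq S$ of excess $2$.
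  We show by induction over the poset that $\Gamma(S)$ is connected and simply connected.
  The corollary is the case of the trivial subdivision.
  If $\ex(S) \leq 1$, then $\Gamma(S)$ is a point or an edge.

  \medskip
  So let $\ex(S) \geq 2$, and let $P$ be the poset of strict refinements of $S$.
  We construct a map $g$ from the $2$-skeleton of the order complex of $P$ to $\Gamma(S)$ that sends each simplex with largest element $S'$ into $\Gamma(S')$.
  On the vertices, we choose for $g(S')$ any hypertriangulation that refines $S'$.
  The map extends to the edges and triangles because each $\Gamma(S')$ is connected and simply connected by induction.
  It fixes the hypertriangulations, and if $U$ and $U'$ are related by the flip $S'$, it maps the path $U < S' > U'$ into the edge that connects $U$ and $U'$.

  \medskip
  By Corollary~\ref{cor:cells}, $P$ is connected.
  All vertices of $\Gamma(S)$ lie in the image of $g$, so $\Gamma(S)$ is connected.
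  If $\ex(S) = 2$, then every cycle in $\Gamma(S)$ bounds a disk by construction.
  If $\ex(S) \geq 3$, then $P$ is simply connected, again by Corollary~\ref{cor:cells}.
  Every closed sequence of flips is homotopic to the image under $g$ of a closed path in $P$, so it is null-homotopic in $\Gamma(S)$.
\end{proof}

\section{Concluding Remarks}
\label{sec:6}

We end by pointing out where the proof depends on the level and on the dimension.

\medskip \noindent \textbf{Levels beyond 2.}
The argument rests on two facts: the black cells of every level-$2$ subdivision form a level-$1$ subdivision, and every level-$1$ subdivision arises in this way.
Both fail one level higher.
Olarte and Santos \cite[Example 5.1]{OlSa22} give a level-$2$ hypertriangulation of five points whose white triangles overlap when they are moved to level $3$; see also \cite[Section 4.4]{EGGHS26}.
Its complement is a level-$3$ hypertriangulation whose black triangles overlap when they are moved to level $2$.
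There is thus no map like $\phi$ in either direction, and the levels $3 \leq k \leq n-3$ require a different idea.

\medskip \noindent \textbf{Other point sets.}
Genericity makes the sides of all cells indivisible, which is what gives the product formula \eqref{eq:product}.
With collinear points, the subdivisions of neighboring cells have to agree along their common sides.
In three dimensions, Lemma~\ref{lem:region} itself breaks down, since a star-shaped polyhedron need not have a triangulation with its own vertices.
It would be interesting to know how such polyhedra affect the homotopy type at level $2$.

\end{document}
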